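# Complete Algebraic Structure of Master Symmetries of Discrete Evolution Equations with Banded Lax Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master symmetries of the lattice hierarchies associated with $L=E^m+u_{m-1}E^{m-1}+\dots+u_{-l}E^{-l}$ are determined under vanishing boundary conditions. No restriction is placed on their nonlocality or on their dependence on the lattice variable. No analytic master symmetry has degree greater than one. The polynomial ones form a free module over the conserved functionals, with an explicit basis, and each has a discrete zero curvature representation. All polynomial laws $\lambda_t=g(\lambda)$ occur when $l=1$, but only affine laws occur when $l\ge2$. The results are applied to the Toda, sub-KP and Volterra lattices, for which they answer a question of Ma and Fuchssteiner.

## I. Introduction

Integrable lattice equations usually carry two hierarchies of vector fields. One consists of commuting symmetries. The other consists of master symmetries, which produce those symmetries by commutation. For a system $u_t=K(u)$, write
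$$[\![K,\sigma]\!]=\mathrm{ad}_K\sigma=K'[\sigma]-\sigma'[K],$$
where the prime is the Gateaux derivative. Following [1], a time-independent field $\sigma$ is a *master symmetry of degree $d$* if $\mathrm{ad}_K^{d+1}\sigma=0\neq\mathrm{ad}_K^{d}\sigma$. It then generates the symmetry $\sum_i t^i\,\mathrm{ad}_K^i\sigma/i!$. Ordinary symmetries are counted as having degree zero.

First degree master symmetries of lattices were found, among other places, in [2, 3, 4]. Ma and Fuchssteiner [5] traced them to the discrete zero curvature equation
$$U'[\sigma]+g(\lambda)U_\lambda=(EV)U-UV. \tag{1}$$
Their method requires a solution of an initial nonisospectral equation, a solution of a characteristic operator equation, and a uniqueness property. It gave Virasoro algebras for the Volterra, Toda and sub-KP lattices. They asked whether master symmetries of higher degree exist, and whether these would also be related to (1).

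Later work used the dressing method of Orlov and Schulman [6, 7]. For the bigraded Toda hierarchy [8], Li, He and Su [9] proposed additional symmetries of arbitrary degree in time. Bakalov and Wheeless [10] showed that the operators needed beyond the first degree are not well defined. They also constructed Virasoro symmetries for every bidegree, on the set where the lowest coefficient of the Lax operator does not vanish. All these results are constructions. We know of no earlier result which determines all nonlocal master symmetries of these systems.

Our purpose is to prove the converse of the construction in [5] for the whole bigraded family. We show that higher degree master symmetries do not exist, that every polynomial master symmetry comes from (1), and that the admissible laws $g$ can be listed exactly.

We now fix notation. Let $m,l\ge1$, and let
$$L=E^m+\sum_{j=-l}^{m-1}u_jE^j,\qquad (Ey)(n)=y^{(1)}(n)=y(n+1).$$
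Operators are identified with $\mathbb Z\times\mathbb Z$ matrices. We write $X_+$ for the upper triangular part, including the diagonal, and $X_-=X-X_+$. Single brackets denote operator commutators, and $[n]$ is multiplication by the lattice variable. For a polynomial $f$, the isospectral flow is
$$L_t=K_f=[L,f(L)_-].$$
The equation $L\psi=\lambda\psi$ takes the form $E\phi=U\phi$, with $\phi(n)=(\psi(n-l),\dots,\psi(n+m-1))^T$ and $U$ a companion matrix.

Let $\mathcal M$ be the space of all $L$ with finitely supported complex coefficients $u_j$. A functional on $\mathcal M$ is *analytic* if it is entire on each finite-dimensional coordinate subspace. It is *polynomial* if these restrictions are polynomials of bounded degree. A vector field is an operator $\sum_{j=-l}^{m-1}\sigma_jE^j$ whose entries are analytic functionals; it need not have finite support. It is *polynomial* if its entries are polynomial with a common degree bound.

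Thus a polynomial field may contain terms
$$\sum k(n;n_1,\dots,n_d)\,u_{i_1}(n_1)\cdots u_{i_d}(n_d)$$
with completely arbitrary kernels $k$. This includes $[n]$, $(-1)^n$ and iterated inverse difference operators.

Section II constructs a Lie algebra of master symmetries. Section III states that it accounts for all of them. Section IV treats the three lattices of [5], and Section V contains concluding remarks. The proofs are given in the appendices.

## II. Basic algebraic structure

Let $P=1+\sum_{j\ge1}p_jE^{-j}$ solve $LP=PE^m$. With $p_0=1$ and $p_j=0$ for $j<0$, this equation reads
$$p_j(n)-p_j(n+m)=\sum_i u_i(n)\,p_{j-m+i}(n+i).$$
We take the unique solution vanishing to the right of the support of $u$. Give $u_i$ the weight $m-i$. Then $p_j(n)$ is a polynomial functional of weight $j$.

To the left of the support, each $p_j$ is $m$-periodic. So $P$ agrees there with a periodic operator, which we write as $T^{-1}$, where
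$$T=1+\sum_{j\ge1}\tau_jE^{-j},\qquad \tau_j(n+m)=\tau_j(n).$$
Let $\mathcal I$ be the algebra generated by the functionals $\tau_j(r)$, $0\le r<m$. Conjugating $L$ by a lower unipotent matrix which differs from $1$ in finitely many entries changes only finitely many rows of $P$. It therefore leaves $T$ unchanged.

Let $\mathfrak d$ be the Lie algebra of operators $A=\sum_{k=0}^{q}\alpha_k(n)E^k$, independent of $u$, such that
$$[E^m,A]=g_A(E^m)$$
for a polynomial $g_A$. When $l\ge2$ we require in addition that $\deg g_A\le1$. Those $A$ with $g_A=0$ have $m$-periodic coefficients and form a subalgebra $\mathfrak b$. It is isomorphic to the algebra of $m\times m$ polynomial matrices which are upper triangular at $\lambda=0$. A complement is spanned by the operators $\frac1m[n]E^{mk}$, for which $g_A=\lambda^{k+1}$.

**Theorem 1** (Lie algebra of Lax operators). *For $A\in\mathfrak d$, put $X=PAP^{-1}$. There is a finite strictly lower triangular operator $Y$, linear in $A$ and zero if $\deg g_A\le1$, such that*
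$$\sigma_A=[L,X_--Y]=g_A(L)+[X_++Y,L] \tag{2}$$
*is a polynomial vector field with finitely supported values. These fields satisfy*
$$[\![\sigma_{A_1},\sigma_{A_2}]\!]=\sigma_{[A_1,A_2]}.$$
*Each $\sigma_A$ solves (1) with $g=g_A$ and with $V$ polynomial in $\lambda$ and $u$. Every element of $\mathcal I$ is conserved by every $K_f$.*

The proof is in Appendix A. It adapts the dressing method of [6, 7, 10], with a normalization which keeps all fields polynomial.

We have $K_f=\sigma_{f(E^m)}$. Denote by $\rho_k$ the field belonging to $\frac1m[n]E^{mk}$. Let $\rho_{-1}$ be the identity operator, which solves (1) with $g=1$ and $V=0$. Then
$$[\![K_f,\rho_k]\!]=K_{\lambda^{k+1}f'}\quad(k\ge-1),\qquad [\![\rho_j,\rho_k]\!]=(j-k)\rho_{j+k}\quad(j,k\ge0),$$
whenever these fields are defined. The case $k=-1$ is immediate from the definition of $K_f$.

## III. Structure of all master symmetries

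Throughout this section, $f$ is any nonconstant polynomial.

### A. The degree of a master symmetry

**Theorem 2** (Degree bound). *If an analytic vector field $\sigma$ is annihilated by a power of $\mathrm{ad}_{K_f}$, then $\mathrm{ad}_{K_f}^2\sigma=0$.*

In particular, a symmetry with analytic coefficients which is polynomial in $t$ is at most linear in $t$.

The proof, in Appendix B, shows that $\sigma$ descends to every finite open chain. On such a chain the flow is a torus action on a flag variety. That linearization is classical [11, 12], and the relevant subvarieties are the Hessenberg varieties of [13]; see also [14].

### B. The classification

**Theorem 3** (Structure of master symmetries). *Let $\{A_\alpha\}\subset\mathfrak b$ represent a basis of $\mathfrak b/\mathbb C$. Every polynomial master symmetry of $L_t=K_f$ has a unique expression as a finite sum*
$$\sigma=\sum_kF_k\,\rho_k+\sum_\alpha F_\alpha\,\sigma_{A_\alpha},\qquad F_k,F_\alpha\in\mathcal I. \tag{3}$$
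*Here $k\ge-1$ if $l=1$, and $k\in\{-1,0\}$ if $l\ge2$. Conversely, every such sum is a master symmetry.*

**Corollary 1.** *The field (3) solves (1) with $g=\sum_kF_k\lambda^{k+1}$, and $[\![K_f,\sigma]\!]=\sum_kF_kK_{\lambda^{k+1}f'}$. The algebra of polynomial conserved functionals of $K_f$ is exactly $\mathcal I$.*

The first statement follows from Theorem 1. For the second, let $F$ be conserved and apply Theorem 3 to $F\rho_{-1}$. All other basis fields have finite support, so distant diagonal entries give $F=F_{-1}$.

The restriction for $l\ge2$ is a real obstruction. Modulo $\mathcal I$-combinations of isospectral symmetries, only the shift $\rho_{-1}$ and the scaling $\rho_0$ remain. So for $l\ge 2$ no polynomial master symmetry realizes the higher Virasoro laws of [10], whatever nonlocalities are allowed.

The obstruction is parallel to a theorem of Brosnan et al. [15], that a Hessenberg divisor in a flag variety of $\mathbb C^N$, $N\ge4$, determines its eigenvalues up to an affine map. The automorphism groups of Hessenberg varieties are studied further in [16]. Our proof, in Appendix C, does not use these results. It uses a birational action of the symmetric group of the kind studied by Noumi and Yamada [17]. Its Lemma 3 is an analogue of the fundamental theorem of loop symmetric functions of Lam and Pylyavskyy; see [18].

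## IV. Applications

### A. The Toda lattice hierarchy

Take $m=l=1$ and $L=E+b+cE^{-1}$. Up to signs, $K_\lambda$ is the Toda lattice of [5]:
$$b_t=c^{(1)}-c,\qquad c_t=c(b-b^{(-1)}).$$
Here $\mathcal I$ is generated by the traces of the powers of $L$, and $\mathfrak b=\mathbb C[E]$. Formula (2) with $A=[n]E$ and $Y=-[n]cE^{-1}$ gives the familiar field $\rho_1$:
$$b_t=b^2+(2[n]+2)c^{(1)}-(2[n]-2)c,\qquad c_t=c\big((2[n]+1)b-(2[n]-3)b^{(-1)}\big).$$
By Theorem 3, the fields $K_{\lambda^k}$, $k\ge1$, and $\rho_k$, $k\ge-1$, form a basis over $\mathcal I$ of all polynomial master symmetries.

### B. The sub-KP lattice hierarchy

The operator $-E^2+aE+b+E^{-1}c$ of [5, 19] is $-L$ with $(m,l)=(2,1)$ and
$$u_1=-a,\qquad u_0=-b,\qquad u_{-1}=-c^{(-1)}.$$
The flow $K_\lambda$ is
$$a_t=c^{(1)}-c^{(-1)},\qquad b_t=(E^{-1}-1)ac,\qquad c_t=c(b-b^{(1)}).$$
In this case the Virasoro algebra of [5] is not the whole answer. It must be supplemented by the fields of $A=E^{2k+1}$, which are the fractional flows of [8], and those of $A=(-1)^nE^k$. The first of the latter is
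$$[(-1)^n,L]=2(-1)^n(u_1E+u_{-1}E^{-1}).$$
Theorem 3 shows that nothing further is missing.

### C. The Volterra lattice hierarchy

Consider $v_t=\tilde K_0=v(v^{(-1)}-v^{(1)})$, with $v$ finitely supported. Put
$$\Phi=v(1+E^{-1})(v-v^{(1)}E^2)(E-1)^{-1}v^{-1},\qquad \tilde K_k=\Phi^k\tilde K_0,\qquad\tilde\rho_k=\Phi^kv.$$
With the summation conventions of [5], these are polynomial fields divisible by $v$. It is shown there that $[\![\tilde K_0,\tilde K_k]\!]=0$ and $[\![\tilde K_0,\tilde\rho_k]\!]=\tilde K_k$.

The substitution
$$b(i)=v(2i-2)+v(2i-1),\qquad c(i+1)=v(2i-1)v(2i) \tag{4}$$
maps $\tilde K_0$ to the Toda flow $K_{-\lambda}$. We use it to pull back $\mathcal I$.

**Theorem 4** (Volterra lattice). *Every analytic master symmetry of the Volterra lattice has degree at most one. The polynomial ones form a free $\mathcal I$-module with basis $\tilde K_k,\tilde\rho_k$, $k\ge0$.*

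The proof is in Appendix D.

## V. Conclusion and remarks

For banded Lax operators with vanishing boundary conditions, polynomial master symmetries are exactly the $\mathcal I$-combinations (3) of solutions of the discrete zero curvature equation. Within the analytic class, the question of [5] has a negative answer for all three lattices treated there. We make no claim about fields which are merely smooth, or about general matrix spectral problems.

The hypotheses cannot simply be dropped. Consider the Toda lattice with $c\ne0$ everywhere, and with $b=0$, $c=1$ outside a finite set. Squared eigenfunction symmetries, a standard device [20], then give master symmetries of every degree.

To see this, let the column $\psi$ and the row $\chi$ be the eigenvectors of $L$ for $z+z^{-1}$ which equal $z^n$ for large $n$. For $K=K_\lambda$ we have
$$\psi'[K]=(z^{-1}-L_-)\psi,\qquad \chi'[K]=\chi(L_--z).$$
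Put $\Theta=\psi\chi$ and $\sigma=[L,\Theta_-]$. Since $[L,\Theta]=0$, this is a vector field, and
$$[\![K,\sigma]\!]=[L,[L,\Theta]_-]+(z-z^{-1})\sigma=(z-z^{-1})\sigma.$$
Expand $\sigma=\sum_d\sigma_{(d)}(z-z^{-1})^d$ at $z=1$. Then $[\![K,\sigma_{(d)}]\!]=\sigma_{(d-1)}$, with $\sigma_{(-1)}=0$. If $c=1$ and $b$ is supported at one site, the diagonal entry of $\sigma_{(0)}$ at that site equals $b$. Hence $\sigma_{(0)}\neq0$, and $\sigma_{(d)}$ has degree exactly $d$. These fields involve division by $c$ and are not defined on $\mathcal M$.

It would be interesting to know whether the obstruction for $l\ge2$ persists for the Bogoyavlensky reductions.

## Appendix A: Proof of Theorem 1

Say that a coefficient $y$ *vanishes at the right* if, for each $b$, there is $n_0$ such that $y(n)=0$ for all $n\ge n_0$ and all $u$ supported in $(-\infty,b]$.

**Construction of $Y$.** Write $g=g_A=\sum_{k\ge1}g_k\lambda^k$. Since $[L,X]=g(L)$, the two expressions in (2) agree. The first contains no power above $E^{m-1}$. If $\deg g\le1$ and $Y=0$, the second contains no power below $E^{-l}$.

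Now let $l=1$ and $C=u_{-1}E^{-1}$. Let $\mathcal A$ be the algebra of finite sums $\sum_{j\ge0}x_jE^j+\sum_{j\ge1}y_jC^j$ with polynomial coefficients. Those whose coefficients vanish at the right form an ideal, and $\equiv$ denotes congruence modulo it. We have
$$EC\equiv CE\equiv0,\qquad X_+\equiv A,\qquad g(L)\equiv g(E^m)+g(C).$$

Put $\bar Y_g=-[n]\sum_{k\ge2}g_kC^{k-1}$. For $Y=\bar Y_g$, the coefficients of $C^j$, $j\ge2$, in the second expression in (2) vanish at the right. Moreover,
$$[yC^j,L]=(y-y^{(-1)})C^{j+1}+\text{terms with lower powers of }C.$$
These coefficients can therefore be removed successively, starting with the highest power. Each step has a unique solution vanishing at the right. Thus there is exactly one strictly lower triangular $Y\in\mathcal A$, with $Y\equiv\bar Y_g$, for which (2) is a vector field.

For any $l$, far from the support of $u$ the second expression in (2) contains no power below $E^m$. Hence $\sigma_A$ vanishes there.

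**Commutators.** Let $\partial$ be the derivative along $\sigma_A$, and put $Z=X_--Y$. The operator $(\partial P)P^{-1}+Z$ is strictly lower triangular and commutes with $L$, and its coefficients vanish at the right. Its leading coefficient would be $m$-periodic, so the operator is zero. Therefore $\partial P=-ZP$. For $K_f$, the matrix $Z=f(L)_-$ has finite support, and so $T$ is conserved.

For two elements $A_1,A_2$ we have $\partial_iX_j=[X_j,Z_i]$. It follows that $[\![\sigma_{A_1},\sigma_{A_2}]\!]=[L,Z_{12}]$, where
$$Z_{12}=\partial_2Z_1-\partial_1Z_2+[Z_2,Z_1]=[X_1,X_2]_--Y_{12},$$
$$Y_{12}=[X_{1+},Y_2]_--[X_{2+},Y_1]_-+[Y_1,Y_2]+\partial_2Y_1-\partial_1Y_2.$$
This proves the commutator formula for $l\ge2$, since then all $Y_i$ vanish.

For $l=1$, let $a_i$ be the diagonal of $A_i$, and abbreviate $g_{A_i}$ to $g_{(i)}$. By (2), $\partial_iC\equiv g_{(i)}'(0)C+[a_i,C]$. Hence $Y_{12}\in\mathcal A$, the terms containing $a_i$ cancel, and
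$$Y_{12}\equiv[\bar Y_1,\bar Y_2]+g_{(2)}'(0)D\bar Y_1-g_{(1)}'(0)D\bar Y_2,\qquad D(yC^k)=kyC^k.$$
For $g_{(i)}=\lambda^{k_i+1}$, the right side is $(k_1-k_2)\bar Y_{\lambda^{k_1+k_2+1}}$. Since $g_{[A_1,A_2]}=g_{(1)}'g_{(2)}-g_{(1)}g_{(2)}'$, bilinearity and the uniqueness of $Y$ give the formula.

**Zero curvature.** Put $M=X_++Y$. On an interval where $u_{-l}\neq0$, let $\psi$ solve $L\psi=\lambda\psi$. Then (2) gives
$$(L-\lambda)M\psi=(g(\lambda)-\sigma_A)\psi. \tag{A.1}$$
The values of $M\psi$ at $n-l,\dots,n+m-1$ can be written as $V(n)\phi(n)$, with $V$ polynomial in $\lambda$ and $u$. For this we use the recurrence for $\psi$ and, when $l=1$, the identity $C\psi=(\lambda-L_+)\psi$. In companion form, (A.1) is (1) applied to $\phi(n)$. As $\phi(n)$ is arbitrary, (1) holds where $u_{-l}\neq0$, and hence everywhere by polynomiality. ∎

## Appendix B: Proof of Theorem 2

Write $K=K_f$, and let $\lambda_n=u_0(n)$ on the space $\mathcal F\subset\mathcal M$ of upper triangular operators.

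For a finite interval $W$, the *hook* of $W$ is the set of matrix positions whose row or column lies in $W$. Let $\mathcal M_W$ consist of those $L$ for which $L-E^m$ is supported in the hook and $L_-$ is supported in $W\times W$. Put $\mathcal F_W=\mathcal F\cap\mathcal M_W$, and let $L_W$ denote the $W\times W$ block.

Whenever $L_-$ is supported in $W\times W$, we have $f(L)_-=f(L_W)_-$. So $K(L)$ is then supported in the hook and depends only on the entries there. In particular, $K$ is tangent to $\mathcal M_W$.

### 1. Descent to finite chains

**Lemma 1.** *Let $\sigma$ be an analytic master symmetry and $k\in\mathbb Z$. If $L_{ij}=0$ for all $j\le k<i$, then $\sigma_{ij}(L)=0$ for all $j\le k<i$.*

*Proof.* Call these positions crossing. Take $W$ containing all crossing positions in the band, and restrict to the subspace of $\mathcal M_W$ where the crossing entries vanish. Let $\sigma^\perp$ be the crossing part of $\sigma$. Since $K$ preserves block triangularity, $\mathrm{ad}_K$ induces a linear operator on $\sigma^\perp$.

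Write $L=R+Q$ with $Q=L_-$. Differentiating $[L,f(L)]=0$ gives
$$K=O(Q),\qquad K_-=D_RQ+O(Q^2),\qquad D_RQ=[f(R),Q]_-.$$
The operator $D_R$ is triangular, with eigenvalues $f(\lambda_i)-f(\lambda_j)$.

Suppose that the lowest nonzero term $\sigma_d^\perp$ of $\sigma^\perp$ has degree $d$ in $Q$. Then $\mathrm{ad}_K$ acts on this term by
$$\sigma_d^\perp\mapsto D_R\sigma_d^\perp-(\sigma_d^\perp)'[D_RQ].$$
The eigenvalues of this map are
$$f(\lambda_i)-f(\lambda_j)-\sum_{s=1}^d\big(f(\lambda_{i_s})-f(\lambda_{j_s})\big),$$
where $(i,j)$ is crossing and no $(i_s,j_s)$ is crossing. In each eigenvalue, the coefficients of the $f(\lambda_n)$ with $n>k$ sum to one. The map is therefore invertible for generic $R$. This contradicts the vanishing of $\mathrm{ad}_K^N\sigma$ for large $N$. ∎

Thus, on $\mathcal M_W$, the part $\sigma_-$ is supported in $W\times W$. The hook entries of $\sigma$ define a vector field on $\mathcal M_W$, and passing to this field commutes with $\mathrm{ad}_K$.

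### 2. Linearizing coordinates

Let $e_{ij}$ be the matrix units. On $\mathcal F$ define
$$s_kR=\nu^{-1}R\nu,\qquad \nu=1+\frac{\lambda_{k+1}-\lambda_k}{R_{k,k+1}}\,e_{k+1,k}.$$
This is an involution of the set $R_{k,k+1}\ne0$. It exchanges $\lambda_k$ and $\lambda_{k+1}$, changes only row $k+1$ and column $k$, and preserves $T$. We also write $s_k$ for the transposition $(k,k+1)$.

Number the sites of $W$ as $1,\dots,N$. If $R\in\mathcal F_W$ has distinct $\lambda_1,\dots,\lambda_N$, write $R_W=h\Lambda h^{-1}$, with $h$ upper unipotent and $\Lambda$ diagonal. Let $B$ be the group of invertible upper triangular $N\times N$ matrices. Put
$$\mathcal X=\{(R,xB):\ x\in GL_N,\ (x^{-1}\Lambda x)_{ij}=0\ \text{for } i-j>l\}.$$

For lower unipotent $x$ and $i>j$, the entry $(x^{-1}\Lambda x)_{ij}$ equals $(\lambda_i-\lambda_j)x_{ij}$ plus terms in entries nearer the diagonal. Hence $R$ and the $x_{ij}$, $0<i-j\le l$, are free coordinates on this part of $\mathcal X$. We call it the first chart. Replacing $x$ by $wx$, with $w$ a permutation matrix, gives charts covering $\mathcal X$. The charts of $w$ and $ws_k$ meet.

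Where $hxB=\nu B$ with $\nu$ lower unipotent, define
$$\pi(R,xB)=\nu^{-1}R\nu\in\mathcal M_W.$$
This map is locally biholomorphic, because $L$ and an ordering of the eigenvalues of $L_W$ determine the invariant flag $\nu^{-1}B$. For generic $R$ it is defined at every point $(R,wB)$, where its value is obtained from $R$ by a composition of the $s_k$.

Let $H_i$ generate the action $xB\mapsto e^{te_{ii}}xB$. If $\mathsf p_i$ is the spectral projector of $L_W$ for $\lambda_i$, this action moves $\nu B$ to $\nu e^{t\mathsf p_i}B$. So $\pi$ takes $H_i$ to $[L,(\mathsf p_i)_-]$, and
$$K=\sum_if(\lambda_i)H_i. \tag{B.1}$$

### 3. Normal form

**Lemma 2.** *Let $\sigma$ be holomorphic on $\mathcal M_W$, or on the complement of an algebraic hypersurface not containing $\mathcal F_W$. Suppose that a power of $\mathrm{ad}_K$ annihilates $\sigma$.*

*(a) The field $\sigma$ is tangent to $\mathcal F_W$, and its restriction $\sigma^0$ is invariant under $s_1,\dots,s_{N-1}$. Put $\gamma_i=\sigma^0_{ii}$. Over generic $R$, in the first chart,*
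$$\sigma=\sigma^0+\sum_i\theta_i(R)H_i,\qquad [\![K,\sigma]\!]=\sum_if'(\lambda_i)\gamma_iH_i, \tag{B.2}$$
*where $\sigma^0$ is lifted by keeping the coordinates $x_{ij}$ fixed.*

*(b) If $\sigma^0=0$, then $(\theta_i-\theta_j)\circ s_k=\theta_{s_k(i)}-\theta_{s_k(j)}$.*

*(c) If $l\ge2$ and $N\ge l+2$, the points $(\lambda_i,\gamma_i)$ are collinear.*

*Proof.* (a) Let $R$ vary in a small ball $\mathcal U$ of generic points, and pull $\sigma$ back by $\pi$. In any chart, expand it in the $x_{ij}$ and decompose the series by weights $\omega$ of the diagonal torus. On the part of weight $\omega$, (B.1) gives
$$\mathrm{ad}_K=\mathcal N-\sum_i\omega_if(\lambda_i),\qquad \mathcal N\sigma=\sum_i\sigma\big(f(\lambda_i)\big)H_i,\qquad \mathcal N^2=0.$$
For $\omega\ne0$ this operator is injective. Hence $\sigma$ has weight zero, and $\mathrm{ad}_K\sigma=\mathcal N\sigma$.

It follows that the $R$-component of $\sigma$ does not depend on $x$. Its $x_{ij}$-component is a linear combination of the monomials
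$$x_{ii_1}x_{i_1i_2}\cdots x_{i_pj},\qquad i>i_1>\dots>i_p>j. \tag{B.3}$$
In each chart the domain of the pullback is the complement of a proper analytic set, and so is connected. The polynomial expressions (B.3) therefore extend $\sigma$ holomorphically to all of $\mathcal X$ over $\mathcal U$.

Adjacent charts meet, so the $R$-component is $\sigma^0(R)$ in every chart. Restricting to the section $R\mapsto(R,s_kB)$ proves that $\sigma^0$ is $s_k$-invariant.

Now let $J\subset W$ be an interval of at most $l+1$ sites. The flags $xB$ with $x$ in the block $GL_J$ form a full flag variety $\mathrm{Fl}_J$, and $\mathcal U\times\mathrm{Fl}_J\subset\mathcal X$. By (B.3), $\sigma$ is tangent to this product. Every holomorphic vector field on a full flag variety of $\mathbb C^r$ is induced by an element of $\mathfrak{gl}_r$ [21]. Those of weight zero are induced by diagonal matrices.

By (B.3) again, the $x_{ij}$-component for $i,j\in J$ involves only indices in $J$. It is thus $(\theta_i-\theta_j)x_{ij}$. The $\theta_i$ can be chosen independently of $J$, since they are fixed up to a common constant by the components $x_{i+1,i}$. This proves (B.2).

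(b) Here $\sigma=\sum\theta_iH_i$ on all of $\mathcal X$ over $\mathcal U$. The field $H_i$ is attached to the eigenvalue $\lambda_i$, and a combination of the $H_i$ vanishes only if its coefficients are equal. Compare this expression near $(R,s_kB)$ with the normal form at $s_kR$.

(c) Put $\delta=\sigma-\sum\theta_iH_i$ and $r=l+2$. Then $\delta$ is holomorphic on $\mathcal X$ over $\mathcal U$, and $\delta x_{ij}=0$ for $0<i-j\le l$. One defining equation of $\mathcal X$ is
$$\sum_{i=2}^r(\lambda_i-\lambda_1)(x^{-1})_{ri}\,x_{i1}=0. \tag{B.4}$$

Consider the curve
$$x=x^0(1+se_{21}),\qquad x^0=1+\sum_{2<i<r}e_{i2}+\sum_{2\le i<r}\beta_ie_{ri},$$
and put $\zeta_i=((x^0)^{-1})_{ri}\,x^0_{i2}$ for $2\le i\le r$. Every vector $\zeta$ with $\sum\zeta_i=0$ arises from some $\beta$. The curve lies in $\mathcal X$ exactly when $\sum\lambda_i\zeta_i=0$.

In (B.4), $\delta$ annihilates every entry of $x$ that occurs, except $x_{r1}$. Along the curve we obtain
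$$(\lambda_r-\lambda_1)\,\delta(x_{r1}-x_{21}x_{r2})=-s\sum_i\gamma_i\zeta_i.$$
The function $x_{r1}-x_{21}x_{r2}$ is a ratio of Plücker coordinates of the plane spanned by the first two columns of $x$. That plane does not depend on $s$. So this function is holomorphic near the compact closure of the curve, and the left side is bounded.

Therefore $\sum\gamma_i\zeta_i=0$ whenever $\sum\zeta_i=\sum\lambda_i\zeta_i=0$. This says that the points $(\lambda_i,\gamma_i)$, $2\le i\le r$, are collinear. There are at least three of them, and invariance under the $s_k$ extends the conclusion to every triple. ∎

By (B.1) and (B.2), $\mathrm{ad}_K^2\sigma$ vanishes on an open subset of $\mathcal M_W$, hence on all of it. Any given $L\in\mathcal M$ lies in $\mathcal M_W$, and any given matrix position lies in the hook, once $W$ is large. This proves Theorem 2. ∎

## Appendix C: Proof of Theorem 3

Let $\mathcal F^n\subset\mathcal F$ be defined by $u_j(k)=0$ for all $j$ and all $k>n$. Write $\mathbf u(n)=(u_0(n),\dots,u_{m-1}(n))$.

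### 1. Invariant functionals

Identify the basis row vector with index $r+mq$, $0\le r<m$, with $\lambda^q$ times the $r$-th basis row of $\mathbb C^m$. Periodic operators then become $m\times m$ matrices, and $E$ becomes a matrix $\Pi$ with $\Pi^m=\lambda$.

For $R\in\mathcal F$, let $\Psi_n$ be formed from the rows $n,\dots,n+m-1$ of $P$. Then $\Psi_{n+1}=U_n\Psi_n$, where $U_n$ is the $m\times m$ companion matrix with last row $(\lambda-u_0(n),-u_1(n),\dots,-u_{m-1}(n))$. We have $\Psi_n=\Pi^n$ at the far right and $\Psi_n=\Pi^nT^{-1}$ at the far left. Hence
$$T=\cdots G_1G_0G_{-1}\cdots,\qquad G_n=\Pi^{-n-1}U_n\Pi^n. \tag{C.1}$$
Each $G_n$ is $1$ plus terms of negative order, linear in $\mathbf u(n)$.

**Lemma 3.** *The $\tau_j(r)$ are algebraically independent on $\mathcal F^n$. They generate all polynomial functionals on $\mathcal F^n$ invariant under the $s_k$, $k<n$.*

*Proof.* Let $W=[a,n]$ have $N$ sites. On $\mathcal F_W$, the rows $a-m,\dots,a-1$ of $RP=PE^m$ give $\Psi_a=\nu\Pi^aT^{-1}$. Here $\nu$ is a constant lower unipotent matrix, and the entries of $\nu^{-1}$ below the diagonal are the free entries $R_{ik}$, $i<a\le k$. Thus
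$$\Pi^{n+1}T\Pi^{-a}=U_n\cdots U_a\nu.$$

This is a polynomial matrix equal to $\Pi^N$ plus terms of lower order. Such matrices have $m$ coefficients of each weight $1,\dots,N$, and $m-i$ coefficients of weight $N+i$ for $0<i<m$. These coefficients are among the $\tau_j(r)$; call them $\tau_\alpha$. The space $\mathcal F_W$ has $N$ coordinates of each weight $1,\dots,m$, and $m-i$ further coordinates of weight $i$. The dimensions agree, and the sums of the weights differ by $mN(N-1)/2$.

The determinant of the product is $\pm\prod(\lambda-\lambda_k)$. If the roots are distinct, its left null vector at $\lambda_n$ is $(u_1(n),\dots,u_{m-1}(n),1)$. By induction, the product and an ordering of its roots determine all the factors. The map $R\mapsto(\tau_\alpha)$ is therefore generically finite, and its Jacobian is a nonzero polynomial of weight $mN(N-1)/2$.

An invariant polynomial form of top degree vanishes on $\lambda_k=\lambda_{k+1}$, since there $s_k$ fixes the hyperplane and has Jacobian $-1$. Applying the $s_k$, we see that it vanishes on every hyperplane $\lambda_i=\lambda_j$. So it is divisible by the Vandermonde determinant, which also has weight $mN(N-1)/2$. Consequently the Jacobian is a constant multiple of that determinant.

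Let $F$ be an invariant polynomial. We may assume that it is weighted homogeneous. Each $\partial F/\partial\tau_\alpha$ is a quotient of two invariant top forms, with the Jacobian as denominator. It is thus an invariant polynomial of lower weight. Euler's identity and induction on the weight give $F\in\mathbb C[\tau_\alpha]$. Once $N$ exceeds the weight of $F$, uniqueness makes this expression independent of $W$. ∎

### 2. Spectral points

Let $\mathcal Z\cong\mathbb C^*\times\mathbb P^{m-1}$ consist of the pairs $(\lambda,[\eta])$, where $\lambda\ne0$ and $\eta\ne0$ is a row with $\eta E^m=\lambda\eta$.

If $\lambda_n$ is nonzero and differs from the other diagonal entries, $R$ has a left eigenvector $\chi$ for $\lambda_n$ supported in $[n,\infty)$. At the far right it agrees with such an $\eta$. Put $z_n(R)=(\lambda_n,[\eta])$. This point depends only on the rows from $n$ onward. The following facts come directly from $\chi R=\lambda_n\chi$.

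- We have $z_n\circ s_k=z_{s_k(n)}$, since conjugation by $\nu$ does not change the tail of $\chi$.
- On $\mathcal F^n$ we have $u_j(n)=\lambda\eta_{n+j}/\eta_n$. Thus $\mathbf u(n)$ is a coordinate system on the chart $\eta_n\ne0$. These charts cover $\mathcal Z$.
- In general, $\mathbf u(n)$ is a rational function of $z_n$ and the later rows. Those rows determine $\chi_i$ for $i>n$ from $\eta$, and the columns $n+1,\dots,n+m$ then determine $\chi_n$ and row $n$.

**Lemma 4.** *(a) Let $\gamma_n$ be polynomial functionals on $\mathcal F$ with $\gamma_n\circ s_k=\gamma_{s_k(n)}$. Then $\gamma_n=g(\lambda_n)$ for a unique $g\in\mathcal I[\lambda]$.*

*(b) Let $\xi$ be a polynomial vector field on $\mathcal F$, invariant under all $s_k$ and tangent to all $\mathcal F^n$. Then*
$$dz_n(\xi)=\sum_\alpha F_\alpha\,\hat\xi_\alpha(z_n),$$
*where the $F_\alpha$ are finitely many distinct monomials in the $\tau_j(r)$. The $\hat\xi_\alpha$ are uniquely determined regular vector fields on $\mathcal Z$, polynomial in every chart. If they all vanish, then $\xi=0$.*

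*Proof.* On $\mathcal F^n$, both $\gamma_n$ and row $n$ of $\xi$ are invariant under $s_k$ for $k<n-1$. Let $R'$ be $R$ with $\mathbf u(n)$ set to zero. By Lemma 3, they are polynomials in $\mathbf u(n)$ and the coefficients of $T(R')$.

By (C.1), $T(R)=G_nT(R')$. So they are also polynomials in $\mathbf u(n)$ and the coefficients of $T(R)$, and these variables are algebraically independent.

For generic $R\in\mathcal F^n$, the point $s_nR\in\mathcal F^{n+1}$ has the same $T$, and $z_{n+1}(s_nR)=z_n(R)$. The expressions obtained for $n$ and $n+1$ therefore agree on the overlap of their charts. They define regular functions, or regular vector fields, on $\mathcal Z$, with coefficients in $\mathcal I$. The resulting formulas extend from $\mathcal F^n$ to $\mathcal F^N$, $N>n$, by applying $s_n,\dots,s_{N-1}$.

A regular function on $\mathcal Z$ depends only on $\lambda$, which proves (a). If all $dz_n(\xi)$ vanish, the third fact above shows that the rows of $\xi$ vanish one after another, starting from the right. ∎

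### 3. Completion of the proof

The sums (3) are master symmetries by Theorem 1. Conversely, let $\sigma$ be a polynomial master symmetry. By Lemmas 1 and 2, its restriction $\sigma^0$ to $\mathcal F$ is a polynomial field invariant under all $s_k$.

*Step 1: the eigenvalues.* Lemma 4(a) gives $\sigma^0_{nn}=g(\lambda_n)$ with $g\in\mathcal I[\lambda]$. If $l\ge2$, Lemma 2(c) with large $W$ gives $\deg g\le1$. On $\mathcal F$ we have $Y=0$ in (2), so the diagonal entries of $\rho_k$ are $\lambda_n^{k+1}$. Subtracting an admissible $\mathcal I$-combination of the $\rho_k$, we may assume that $g=0$.

*Step 2: tangency to $\mathcal F^n$.* Let $J=[k,k+j]$ with $1\le j<m$, and take $W\supset J$. Consider those $L\in\mathcal M_W$ with $L_-$ supported in $J\times J$. By Lemma 1, $\sigma$ is tangent to this subspace.

Near generic points of $\mathcal F_W$, the eigenvalues of $L_J$ are the coordinates $\lambda_i$, $i\in J$, which $\sigma$ annihilates. Hence $\mathrm{tr}(L_J^j\sigma_J)=0$ on the whole subspace.

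Take $R\in\mathcal F^{k-1}$, so that $R_J=0$, and put $L=R+\varepsilon\sum_{i=k}^{k+j-1}e_{i+1,i}$. The identity becomes $\varepsilon^j\sigma_{k,k+j}(L)=0$. Letting $\varepsilon\to0$ gives $\sigma_{k,k+j}(R)=0$. Together with Step 1, this shows that $\sigma^0$ is tangent to every $\mathcal F^n$.

*Step 3: the eigenvectors.* Apply Lemma 4(b) to $\sigma^0$. Each $\hat\xi_\alpha$ fixes $\lambda$. Regular vector fields on projective space are linear, so $\hat\xi_\alpha$ has the form $\dot\eta=-\eta A$. Here $A$ is a finite periodic operator, determined modulo $\mathbb C[E^m,E^{-m}]$.

We claim that $A$ can be taken in $\mathfrak b$. This is clear for $m=1$, so let $m\ge2$. Different powers of $E$ give fields of different weights, and it suffices to consider $A=a(n)E^{-p}$ with $p\ge1$. In the $n$-th chart, put $u_m=1$ and $u_{i+m}=u_i/\lambda$. For $1\le j<m$,
$$\dot u_j=-a(n+j+p)\,u_{j+p}+a(n+p)\,u_ju_p/\lambda.$$

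If $m\nmid p$, the second term has a pole at $\lambda=0$ and is the only term quadratic in $u_1,\dots,u_{m-1}$. Polynomiality in all charts forces $a=0$. If $p=mq$, then
$$\dot u_j=\big(a(n+p)-a(n+j+p)\big)u_j\lambda^{-q},$$
so $a$ is constant. This proves the claim.

For $A\in\mathfrak b$, the field $\sigma_A$ restricts on $\mathcal F$ to $[X_+,R]$. It moves $\chi$ by $\dot\chi=-\chi X_+$, and $X_+=A$ at the far right. So it induces exactly $\dot\eta=-\eta A$. Subtracting an $\mathcal I$-combination of these fields and using Lemma 4(b), we may assume that $\sigma^0=0$.

*Step 4: the remaining torus field.* Now $\sigma=\sum\theta_iH_i$ on every $\mathcal M_W$. When $x_{k+1,k}$ is the only nonzero coordinate,
$$L_{k+1,k}=(\lambda_{k+1}-\lambda_k)x_{k+1,k}+O(x_{k+1,k}^2).$$
Consequently
$$\kappa_k:=\theta_{k+1}-\theta_k=\frac{\partial\sigma_{k+1,k}}{\partial L_{k+1,k}}\bigg|_{\mathcal F}.$$
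These are polynomial functionals of bounded degree, independent of $W$.

By Lemma 2(b), $\kappa_k\circ s_k=-\kappa_k$, so $\kappa_k$ vanishes where $\lambda_k=\lambda_{k+1}$. We can therefore normalize $\theta_n=-\sum_{k\ge n}\kappa_k$, a finite sum on each $\mathcal F^N$. Then $\theta_n\circ s_k=\theta_{s_k(n)}$, and Lemma 4(a) gives $\theta_n=q(\lambda_n)$ with $q=\sum F_j\lambda^j\in\mathcal I[\lambda]$. Since $T\circ\pi=T(R)$, (B.1) gives $\sigma=\sum F_jK_{\lambda^j}$. This proves that $\sigma$ has the form (3).

*Uniqueness.* Suppose that a sum (3) is zero. Step 1 shows that all $F_k$ vanish. Collect the remaining terms by monomials in the $\tau_j(r)$. By Step 3, each accompanying element of $\mathfrak b$ lies in $\mathbb C[E^m]$. By Step 4 it is constant, and so it is zero in $\mathfrak b/\mathbb C$. ∎

## Appendix D: Proof of Theorem 4

Let $\sigma$ be an analytic master symmetry. We first show that $\sigma(k)$ vanishes where $v(k)=0$. On that hyperplane,
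$$[\![\tilde K_0,\sigma]\!](k)=\big(v(k-1)-v(k+1)\big)\sigma(k)-\sigma(k)'[\tilde K_0].$$
Restrict to a long interval around $k$ whose endpoints have parity opposite to $k$. Expand in the variables $v(n)$ with $n\equiv k \pmod 2$. On the terms of lowest degree, $\mathrm{ad}_{\tilde K_0}$ multiplies the monomial $\prod_sv(n_s)$ by
$$v(k-1)-v(k+1)-\sum_s\big(v(n_s-1)-v(n_s+1)\big),\qquad n_s\ne k.$$
The coefficients of the variables to the left of $k$ sum to one, so this factor is nonzero. As in Lemma 1, $\sigma(k)=0$.

Thus $\sigma$ restricts to the fields $v$ supported in $[2a-1,2a'-1]$, for any $a\le a'$. There (4) is the triangular factorization of a tridiagonal matrix. It identifies the set where the odd variables are nonzero with the complement of a hypersurface in $\mathcal M_{[a,a']}$, for $m=l=1$. The set $v(2i)=0$ corresponds to $\mathcal F$, with $\lambda_i=v(2i-1)$. Lemma 2 applies and gives the degree bound.

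Now let $\sigma$ be polynomial. By Lemma 4(a), its odd components on $\mathcal F$ are $g(\lambda_i)$ with $g\in\mathcal I[\lambda]$. The first paragraph gives $g(0)=0$.

On $\mathcal F$, the operator $\Phi$ multiplies the component at $2i-1$ by $-\lambda_i$. Hence $\tilde\rho_k$ has $g=(-1)^k\lambda^{k+1}$. Subtracting a unique $\mathcal I$-combination of the $\tilde\rho_k$, we reach $\sigma^0=0$.

Step 4 of Appendix C now applies with $\kappa_i=\partial\sigma(2i)/\partial v(2i)|_{\mathcal F}$. It gives $\sigma=\sum q(\lambda_i)H_i$, with $q\in\mathcal I[\lambda]$ unique up to its constant term. Finally, (B.2) gives
$$\tilde K_k=[\![\tilde K_0,\tilde\rho_k]\!]=\sum_i(-\lambda_i)^{k+1}H_i.$$
So $\sigma$ is a unique $\mathcal I$-combination of the $\tilde K_k$. The converse follows from the commutators recalled in Section IV C. ∎

## References

[1] B. Fuchssteiner, Prog. Theor. Phys. 70 (1983) 1508–1522.

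[2] W. Oevel, B. Fuchssteiner and H. W. Zhang, Prog. Theor. Phys. 81 (1989) 294–308.

[3] P. A. Damianou, Lett. Math. Phys. 20 (1990) 101–112.

[4] H. W. Zhang, G. Z. Tu, W. Oevel and B. Fuchssteiner, J. Math. Phys. 32 (1991) 1908–1918.

[5] W. X. Ma and B. Fuchssteiner, J. Math. Phys. 40 (1999) 2400–2418; arXiv:solv-int/9809009.

[6] A. Yu. Orlov and E. I. Schulman, Lett. Math. Phys. 12 (1986) 171–179.

[7] M. Adler, T. Shiota and P. van Moerbeke, Commun. Math. Phys. 171 (1995) 547–588.

[8] G. Carlet, J. Phys. A: Math. Gen. 39 (2006) 9411–9435.

[9] C. Li, J. He and Y. Su, J. Math. Phys. 53 (2012) 013517; arXiv:1201.1984.

[10] B. Bakalov and W. Wheeless, J. Phys. A: Math. Theor. 49 (2016) 055201; arXiv:1507.07488.

[11] J. Moser, in: Dynamical Systems, Theory and Applications, Lecture Notes in Physics 38 (Springer, Berlin, 1975).

[12] N. M. Ercolani, H. Flaschka and S. Singer, in: Integrable Systems, Progress in Mathematics 115 (Birkhäuser, Boston, 1993).

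[13] F. De Mari, C. Procesi and M. A. Shayman, Trans. Amer. Math. Soc. 332 (1992) 529–534.

[14] Y. Kodama and Y. Xie, arXiv:2303.07331.

[15] P. Brosnan, L. Escobar, J. Hong, D. Lee, E. Lee, A. Mellit and E. Sommers, arXiv:2405.18313.

[16] M. Masuda, T. Sato and H. Zeng, arXiv:2611.04130.

[17] M. Noumi and Y. Yamada, in: Physics and Combinatorics 1999 (World Scientific, Singapore, 2001).

[18] T. Lam, arXiv:1012.1262.

[19] M. Błaszak and K. Marciniak, J. Math. Phys. 35 (1994) 4661–4682.

[20] W. Oevel and S. Carillo, J. Math. Anal. Appl. 217 (1998) 161–178.

[21] M. Demazure, Invent. Math. 39 (1977) 179–186.
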